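\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\G}{\Gamma}
\newcommand{\Es}{E^*}
\newcommand{\Ft}{\widetilde F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{TERWILLIGER MODULES OF ARBITRARY ENDPOINT FOR DISTANCE-REGULAR GRAPHS OF NEGATIVE TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\ge3$ and $b<-1$, and let $T$ be its Terwilliger algebra at a vertex. For every irreducible $T$-module we construct an orthonormal basis of eigenvectors for the dual adjacency matrix, and we compute the action of the adjacency matrix on it. For the Hermitian forms graphs we find all irreducible $T$-modules and their multiplicities. If $b\ne-2$ they are indexed by the partitions $\lambda$ of size at most $D$; the module for $\lambda$ has endpoint $D-\lambda_1$ and dimension $\prod_i(\lambda_i-\lambda_{i+1}+1)$. The same list holds whenever $D\ge4$, $a_1\ne0$ and $\G$ is not a near polygon, except possibly for one parameter family in which $-b$ is a power of an odd prime $p$. We prove that $D\le p+1$ in that family.
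\end{abstract}

\section{Introduction}

Let $\G$ be a distance-regular graph of negative type, with diameter $D\ge3$ and classical parameters $(D,b,\alpha,\beta)$; definitions are given in Sections \ref{sec:prelim} and \ref{sec:neg}. Its Terwilliger algebra $T$ at a vertex $x$ is generated by the adjacency matrix $A$ and the dual adjacency matrix $A^*$ \cite{T}. This algebra is semisimple, and the basic problem is to find its irreducible modules.

Miklavi\v c \cite{Mi} solved this problem for endpoint $1$, assuming that $a_1\ne0$ and that $\G$ is not a near polygon. He found two isomorphism classes, of dimensions $D$ and $2D-2$, and gave for each a basis, the action of $A$ and the multiplicity. The work of Hobart and Ito \cite{HI} on classical parameters, and that of Terwilliger and Williford \cite{TW} on bilinear forms graphs, also concerns endpoint $1$. For the forms graphs, Ito and Terwilliger \cite{IT} made the standard module into a module for the $q$-tetrahedron algebra. Determining $T$ for these graphs is among the open problems in \cite{DKT}.

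Here we treat all endpoints. There are three results.

First, for \emph{every} graph of negative type and \emph{every} irreducible $T$-module, we give an orthonormal basis of eigenvectors for $A^*$, the action of $A$ in closed form, and a complete set of isomorphism invariants (Theorems \ref{thm:basis} and \ref{thm:action}, Corollary \ref{cor:iso}).

Second, for the Hermitian forms graphs we determine which modules occur and how often (Theorem \ref{thm:her}). They are indexed by partitions, and the two modules of \cite{Mi} belong to $(D-1)$ and $(D-1,1)$.

Third, we carry this classification over to the hypotheses of \cite{Mi}. By work of Weng \cite{W1,W2}, a graph with $D\ge4$ satisfying them is a Hermitian forms graph, unless
\begin{equation}\label{exc}
\alpha=\frac{b-1}2,\qquad \beta=-\frac{1+b^D}2,\qquad -b\ \text{ is a power of an odd prime }p.
\end{equation}
We prove that \eqref{exc} forces $D\le p+1$ (Theorem \ref{thm:bound}). The outcome is Theorem \ref{thm:main}.

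Two cases remain in which we obtain the bases and the action of $A$ but not the list of modules that occur: non-Hermitian graphs with $D=3$, and \eqref{exc} with $4\le D\le p+1$. We know of no graph in either case that satisfies the hypotheses of \cite{Mi}. The preprint \cite{ADDM} announces that \eqref{exc} is impossible for $D\ge4$ and $b\ne-3$, which would remove the second case. We have not verified that claim and do not use it. Theorem \ref{thm:bound} includes $b=-3$.

Several ideas are borrowed. Lemma \ref{lem:LFR} is a form of Terwilliger's tridiagonal relations \cite[Part III]{T}. Sections \ref{sec:LR}--\ref{sec:basis} are modelled on Drinfeld's presentation of $U_q(\widehat{\mathfrak{sl}}_2)$, on the strings of Chari and Pressley \cite{CP}, and on the Gelfand--Zetlin bases of Nazarov and Tarasov \cite{NaT}, although no result on quantum groups is applied directly. The scalars in Lemma \ref{lem:flat} are sums of values of the spherical functions studied in \cite{He}; we compute them by a trace argument.

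\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{BCN,T}. Let $\G$ be distance-regular with vertex set $X$, distance $\partial$, diameter $D\ge3$, valency $k$ and intersection numbers $a_i,b_i,c_i$. Write $\G_i(y)$ for the set of vertices at distance $i$ from $y$. The \emph{standard module} is $V=\CC^X$ with its usual Hermitian inner product.

Suppose $\G$ is $Q$-polynomial for the ordering $E_0,\dots,E_D$ of its primitive idempotents, and write $A=\sum\theta_iE_i$. Fix $x\in X$. Let $\Es_i$ be the diagonal projection onto the coordinates in $\G_i(x)$, and let $A^*$ be diagonal with $A^*_{yy}=|X|(E_1)_{xy}$. The algebra $T$ generated by $A,A^*$ is also generated by $A$ and the $\Es_i$. Moreover $E_iA^*E_j=0$ if $|i-j|>1$ \cite[Lemma 3.2]{T}. We have $A=L+F+R$, where
$$L=\sum_i\Es_{i-1}A\Es_i,\qquad F=\sum_i\Es_iA\Es_i,\qquad R=L^t.$$

Every $T$-submodule of $V$ is an orthogonal direct sum of irreducible ones. Let $W$ be irreducible. Its \emph{endpoint} $r$ and \emph{dual endpoint} $t$ are the least indices with $\Es_rW\ne0$ and $E_tW\ne0$. Its \emph{diameter} $d$ is one less than the number of nonzero spaces $\Es_iW$. These spaces are $\Es_rW,\dots,\Es_{r+d}W$, the nonzero $E_iW$ are $E_tW,\dots,E_{t+d}W$, and
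\begin{equation}\label{shape}
\dim E_{t+j}W=\dim\Es_{r+j}W\quad(0\le j\le d),\qquad\dim\Es_rW=1 .
\end{equation}
Indeed, $A,A^*$ act on $W$ as a tridiagonal pair; see \cite[Example 1.4, Corollary 5.7]{ITT}, and \cite{NT} for the last equation.

\section{Graphs of negative type}\label{sec:neg}

Put $[i]=(b^i-1)/(b-1)$. Having \emph{classical parameters} $(D,b,\alpha,\beta)$ means that
$$c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]).$$
Then $b$ is an integer, and \emph{negative type} means $b<-1$. By \cite[Corollary 8.4.2]{BCN} such a graph is $Q$-polynomial with $\theta_i=b_ib^{-i}-[i]$, and $(E_1)_{yz}$ is a nonconstant affine function of $b^{-\partial(y,z)}$.

\begin{notation}\label{not}
From now on $\G$ has negative type and $D\ge3$, and $q=-b$. We write $\theta_i=\eta+hb^{-i}+h'b^i$, where
$$h=\frac{b^D(\beta(b-1)+\alpha)}{(b-1)^2},\qquad h'=\frac{\alpha-b+1}{(b-1)^2},\qquad\eta=k-h-h'.$$
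We put $C=(b-1)hh'$ and define the following real symmetric elements of $T$:
$$K=\sum_ib^{-i}\Es_i,\qquad\Ft=F-\eta I,\qquad H=\frac{K\Ft}{b+1},\qquad G=LR-bRL.$$
\end{notation}

A set $\Delta\subseteq X$ is \emph{strongly closed} if it contains every $y$ for which there are $u,v\in\Delta$ with $\partial(u,y)+\partial(y,v)\le\partial(u,v)+1$. We identify $\Delta$ with its induced subgraph. The following known facts are used only in Sections \ref{sec:exc} and \ref{sec:iso}.

\begin{theorem}\label{known}
With Notation \ref{not}, the following hold.
\begin{itemize}
\item[\rm(i)] {\rm(See \cite[Section 3]{Mi}.)} $\G$ has no parallelograms and no kites. In particular, a clique on $x$ has at most one vertex in $\G_{D-1}(y)$ when $y\in\G_D(x)$.
\item[\rm(ii)] {\rm(By (i) and \cite{HPW}, which completes work of Weng, Suzuki and Hiraki.)} If $a_2\ne0$ and $b_1>b_2$, then $\G$ is \emph{$D$-bounded}: any vertices $y,z$ lie in a regular strongly closed subgraph $\Delta(y,z)$ of diameter $\partial(y,z)$.
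\item[\rm(iii)] {\rm(\cite{W1}; see also \cite{HPW}.)} If $\G$ is $D$-bounded and $D\ge4$, then $\beta=\alpha(1+b^D)/(1-b)$.
\item[\rm(iv)] {\rm(\cite{W2}.)} If $D\ge4$, $a_1\ne0$ and $c_2>1$, then $\G$ is the dual polar graph ${}^2A_{2D-1}(q)$, or $\G$ is a Hermitian forms graph, or \eqref{exc} holds.
\end{itemize}
\end{theorem}

\section{The matrices $L_w$ and $R_w$}\label{sec:LR}

In this section we split $L$ and $R$ into pieces that satisfy simple commutation rules. For matrices, $[Y,Z]$ means $YZ-ZY$.

\begin{lemma}\label{lem:LFR}
The matrices $K,H,G$ commute, and
\begin{gather}
[H,R]R=bR[H,R],\label{deg2}\\
(G+CI)R-b^2R(G+CI)=\frac{b^2}{b+1}\bigl(\Ft^2R-(b+b^{-1})\Ft R\Ft+R\Ft^2\bigr).\label{deg1}
\end{gather}
\end{lemma}
\begin{proof}
Put $B=A-\eta I$, $\tau=b+1+b^{-1}$ and $\rho=-hh'(b-b^{-1})^2$. Two consecutive eigenvalues $y=\theta_i-\eta$ and $y'=\theta_{i+1}-\eta$ of $B$ satisfy $(y-by')(y-b^{-1}y')=\rho$. Also $E_iKE_j=0$ for $|i-j|>1$. Multiplying by $E_i$ on the left and $E_j$ on the right therefore verifies
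$$B^3K-\tau B^2KB+\tau BKB^2-KB^3=\rho(BK-KB).$$
Substitute $B=L+\Ft+R$. A word of length three that passes through the subconstituents $i_0,i_1,i_2,i_3$, in that order, has coefficient $b^{-i_0}-\tau b^{-i_1}+\tau b^{-i_2}-b^{-i_3}$ on the left. After removing nonzero factors, the parts that raise the index by $0$, $2$ and $1$ read
\begin{gather*}
[\Ft,G]=0,\qquad \Ft R^2-b(b+1)R\Ft R+b^3R^2\Ft=0,\\
\Ft^2R-(b+b^{-1})\Ft R\Ft+R\Ft^2-b^{-2}(b+1)(GR-b^2RG)=\rho R.
\end{gather*}
The lemma follows, because $\Ft$ and $G$ preserve each $\Es_iV$, on which $\Ft=(b+1)b^iH$.
\end{proof}

\begin{definition}
For real $\chi$ let $\Pi_\chi\in T$ be the orthogonal projection onto $\ker(H-\chi I)$. For real $w$ put
$$R_w=\sum_\chi\Pi_{\chi+w}R\,\Pi_\chi,\qquad L_w=R_w^t,\qquad G_w=L_wR_w-bR_wL_w .$$
\end{definition}

Only finitely many $R_w$ are nonzero. We have $R=\sum R_w$, $[H,R_w]=wR_w$ and $R_w\Es_iV\subseteq\Es_{i+1}V$. Since $G$ commutes with $H$, we have $G=\sum G_w$, and \eqref{deg1} splits into the equations
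\begin{equation}\label{GRw}
(G+CI)R_w-b^2R_w(G+CI)=b^2(b+1)\,wR_wK^{-2}\bigl((b^2-1)H+b^2wI\bigr).
\end{equation}

\begin{lemma}\label{lem:comm}
For all real $u,w$ the following hold.
\begin{itemize}
\item[\rm(i)] $(u-bw)R_uR_w=(bu-w)R_wR_u$. In particular $R_w^2=0$ if $w\ne0$.
\item[\rm(ii)] $L_uR_w=bR_wL_u$ if $u\ne w$.
\item[\rm(iii)] $(u-bw)G_uR_w=b(bu-w)R_wG_u$.
\end{itemize}
\end{lemma}
\begin{proof}
The symmetric matrix $N=2(b+1)^{-1}K^2(G+CI)-(b^2-1)H^2$ commutes with $H$. From \eqref{GRw}, $R_wK=bKR_w$ and $[H^2,R_w]=R_w(2wH+w^2I)$ we get $[N,R_w]=(b^2+1)w^2R_w$. Thus $R_w$ and $L_w$ lie in joint eigenspaces of the maps $[H,\cdot\,]$ and $(b^2+1)^{-1}[N,\cdot\,]$, with eigenvalues $(w,w^2)$ and $(-w,-w^2)$.

(i) By \eqref{deg2}, $\sum_{u,w}(u-bw)R_uR_w=0$. The joint eigenvalue $(u+w,u^2+w^2)$ determines $\{u,w\}$, so the terms belonging to each unordered pair sum to zero.

(ii) In $G=\sum_{u,w}(L_uR_w-bR_wL_u)$ the terms with $u\ne w$ sum to zero. Their joint eigenvalues $(w-u,w^2-u^2)$ are distinct, so each vanishes.

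(iii) For $u\ne w$, move $R_w$ to the left using (i) and (ii). For $u=w$ the difference of the two sides is $(1-b)w(L_wR_w^2-b^2R_w^2L_w)=0$.
\end{proof}

\section{The function $\Psi$}

We now collect the $G_w$ into one rational function of an indeterminate $z$. Define
$$\Psi(z)=K^{-2}\Bigl(\frac{b^2z}{b-1}I+b(b+1)H\Bigr)+\frac CzI+\sum_w\frac{G_w}{z-w},\qquad\phi(z,w)=\frac{b(bz-w)}{z-bw}.$$

\begin{proposition}\label{prop:Psi}
$\Psi(z)R_w=\phi(z,w)R_w\Psi(z)$ for every real $w$.
\end{proposition}
\begin{proof}
Expand $(z-bw)\Psi(z)R_w-b(bz-w)R_w\Psi(z)$. By Lemma \ref{lem:comm}(iii), the term $G_u/(z-u)$ contributes $G_uR_w-b^2R_wG_u$. The term $C/z$ contributes $(1-b^2)CR_w$. Together these give the left side of \eqref{GRw}. By $K^{-2}R_w=b^2R_wK^{-2}$ and $HR_w=R_w(H+wI)$, the first term of $\Psi$ contributes the negative of the right side of \eqref{GRw}.
\end{proof}

\begin{lemma}\label{lem:poles}
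Suppose $0\ne v\in V$ and $\Psi(z)v=\psi(z)v$ for a rational function $\psi$. Then all finite poles of $\psi$ are simple, and $G_w$ acts on $v$ as the residue of $\psi(z)-C/z$ at $w$. For real $w\ne0$, we have $R_wv=L_wv=0$ if and only if $w$ is not a pole of $\psi$.
\end{lemma}
\begin{proof}
Compare partial fractions, and use $\langle G_wv,v\rangle=\|R_wv\|^2+q\|L_wv\|^2$ with $q>0$.
\end{proof}

\section{The irreducible $T$-modules: a basis}\label{sec:basis}

In this section and the next, $W$ is an irreducible $T$-module with endpoint $r$, dual endpoint $t$ and diameter $d$. Fix $0\ne v\in\Es_rW$. By \eqref{shape} we can write $Hv=\chi v$ and $\Psi(z)v=\psi(z)v$.

\begin{definition}
Let $w_1,\dots,w_m$ be the distinct real numbers $w$ with $R_wv\ne0$. Put $S_i^0=I$ and $S_i^l=R_{b^{l-1}w_i}\cdots R_{bw_i}R_{w_i}$. Let $d_i\ge1$ be the largest $l$ with $S_i^lv\ne0$. We call the pairs $(w_i,d_i)$ the \emph{strings} of $W$. Let $\NN$ be the set of integer tuples $n=(n_1,\dots,n_m)$ with $0\le n_i\le d_i$, let $|n|=\sum n_i$, and let $\ve_i$ be the $i$th unit tuple. Put
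$$v_n=S_1^{n_1}\cdots S_m^{n_m}v\qquad(n\in\NN).$$
\end{definition}

Every $L_w$ annihilates $v$. Hence Lemma \ref{lem:comm}(ii) gives
\begin{equation}\label{kill}
L_wv_n=0\quad\text{unless $w=b^lw_i$ for some $i$ and some $0\le l<n_i$.}
\end{equation}
By Proposition \ref{prop:Psi} and a telescoping product, $\Psi(z)v_n=\psi_n(z)v_n$, where
\begin{equation}\label{psin0}
\psi_n(z)=b^{2|n|}\psi(z)\prod_i\frac{(z-b^{-1}w_i)(z-w_i)}{(z-b^{n_i-1}w_i)(z-b^{n_i}w_i)} .
\end{equation}

\begin{lemma}\label{lem:strings}
\begin{itemize}
\item[\rm(i)] The sets $\{w_i,bw_i,\dots,b^{d_i}w_i\}$ are pairwise disjoint.
\item[\rm(ii)] If $w_i=0$, then $d_i=1$ and $G_0v=(b^{-1}-1)Cv$.
\item[\rm(iii)] There is a polynomial $P$ with $P(0)=Cb^{-d_1-\dots-d_m}$ such that
\begin{equation}\label{psin}
\psi_n(z)=b^{2|n|}\frac{P(z)}z\prod_i\frac{(z-b^{-1}w_i)(z-b^{d_i}w_i)}{(z-b^{n_i-1}w_i)(z-b^{n_i}w_i)}\qquad(n\in\NN).
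\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:poles}, the nonzero poles of $\psi$ are the nonzero $w_j$. Let $w_i\ne0$ and $1\le l\le d_i$. If $b^lw_i$ were some $w_j$, it would be a double pole of $\psi_{l\ve_i}$, although $v_{l\ve_i}\ne0$. So none of these progressions contains the first term of another, and they are disjoint.

(ii) Let $\varrho$ be the residue of $\psi$ at $0$. Since $\phi(z,0)=b^2$, we have $G_0R_0^jv=(b^{2j}\varrho-C)R_0^jv$. Induction with $L_0R_0=G_0+bR_0L_0$ gives $L_0R_0^jv=y_jR_0^{j-1}v$, where $y_j=[j](b^{j-1}\varrho-C)$. Thus $\|R_0^jv\|^2=y_j\|R_0^{j-1}v\|^2$. It follows that $y_{d_i+1}=0$, so $C=b^{d_i}\varrho$, and that
$$y_j=\varrho[j](b^{j-1}-b^{d_i})>0\qquad(1\le j\le d_i).$$
If $d_i\ge2$, then $y_1$ and $y_2$ have opposite signs, because $[2]<0$. Hence $d_i=1$ and $\varrho=C/b$.

(iii) Let $w_i\ne0$ and $w=b^{d_i}w_i$. Both $R_w$ and $L_w$ annihilate $v_{d_i\ve_i}$, so $w$ is not a pole of $\psi_{d_i\ve_i}$. By \eqref{psin0}, $\psi(w)=0$. Using (i), we see that
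$$P(z)=z\psi(z)\prod_{w_i\ne0}\frac{z-w_i}{z-b^{d_i}w_i}$$
has no finite poles. The value $P(0)$ follows from $\varrho=C/b$ if some $w_i$ is zero, and from $\varrho=C$ otherwise.
\end{proof}

\begin{lemma}\label{lem:step}
All $v_n$ are nonzero. Suppose $n_i<d_i$ and put $w=b^{n_i}w_i$. Then $L_wR_wv_n=G_wv_n=\gamma_i(n)v_n$ for some $\gamma_i(n)>0$, and $R_wv_n$ is a positive multiple of $(-1)^{n_1+\dots+n_{i-1}}v_{n+\ve_i}$.
\end{lemma}
\begin{proof}
Let $u=b^lw_j$ with $j\ne i$ and $0\le l<d_j$. By Lemma \ref{lem:strings}(i), $\phi(w,u)$ is finite and nonzero. Lemma \ref{lem:comm} gives
\begin{equation}\label{swap}
R_wR_u=b^{-1}\phi(w,u)R_uR_w,\qquad G_wR_u=\phi(w,u)R_uG_w .
\end{equation}
So factors from different strings commute up to nonzero scalars, and $R_wv_n$ is a nonzero scalar times $v_{n+\ve_i}$.

By \eqref{kill} and Lemma \ref{lem:strings}(i),(ii) we have $L_wv_n=0$, so $L_wR_wv_n=G_wv_n$. For $n=n_i\ve_i$ the eigenvalue $\gamma_i(n)$ of $G_w$ on $v_n$ is positive, by the definition of $d_i$. For general $n$, \eqref{swap} shows that $G_wv_n=\gamma_i(n)v_n$ with
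\begin{equation}\label{gam}
\gamma_i(n)=\gamma_i(n_i\ve_i)\prod_{j\ne i}\ \prod_{0\le l<n_j}\phi(w,b^lw_j)\ne0 .
\end{equation}
Since $\|R_wv_n\|^2=\gamma_i(n)\|v_n\|^2$, induction on $|n|$ shows that all $v_n$ are nonzero and all $\gamma_i(n)$ are positive. Each factor $\phi(w,b^lw_j)$ in \eqref{gam} is a quotient of two of these numbers, so it is positive. Each interchange in the first equation of \eqref{swap} therefore contributes a negative scalar, which gives the sign.
\end{proof}

\begin{theorem}\label{thm:basis}
The vectors $v_n$ $(n\in\NN)$ form an orthogonal basis of $W$, with $v_n\in\Es_{r+|n|}W$ and $Hv_n=(\chi+\sum_i[n_i]w_i)v_n$. In particular $d=\sum d_i$ and $\dim W=\prod(d_i+1)$. Moreover $R_wv_n=0$ unless $w=b^{n_i}w_i$ for some $i$ with $n_i<d_i$.
\end{theorem}
\begin{proof}
The subconstituent and the $H$-eigenvalue of $v_n$ follow from the definitions. Call $w$ \emph{addable} if $w=b^{n_i}w_i$ with $n_i<d_i$, and \emph{removable} if $w=b^{n_i-1}w_i$ with $n_i>0$. Note that $R_0$ commutes with every $R_u$ up to a nonzero scalar.

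If $w$ is addable, then $L_wv_n=0$ and $R_wv_n\in\CC v_{n+\ve_i}$.

If $w$ is removable, then $v_n\in\CC R_wv_{n-\ve_i}$, so $L_wv_n\in\CC v_{n-\ve_i}$ by Lemma \ref{lem:step}. Also $R_wv_n=0$: use $R_w^2=0$ if $w\ne0$, and $R_0^2v=0$ if $w=0$.

If $w$ is neither, then $R_wv_n=L_wv_n=0$. For $w\ne0$ this holds because $w$ is not a pole of \eqref{psin}. For $w=0$ it holds because no $w_i$ is then zero, so that $R_0v=0$ and \eqref{kill} applies.

Thus the span of the $v_n$ is invariant under $L$, $F$, $R$ and the $\Es_i$, and it equals $W$. Finally suppose $n_i>n_i'$ and put $w=b^{n_i-1}w_i$. Then $v_n\in R_wV$, while $L_wv_{n'}=0$ by \eqref{kill}. Hence $v_n\perp v_{n'}$.
\end{proof}

\section{The irreducible $T$-modules: the $A$-action}

We next compute $\chi$ and $P$, and with them all entries of $A$ on $W$.

\begin{lemma}\label{lem:trace}
Put $Z=\sum_{n\in\NN}b^{|n|}=\prod_i[d_i+1]\ne0$ and $\zeta=hb^{-t-d}+h'b^t$.
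\begin{itemize}
\item[\rm(i)] The trace of $A-\eta I$ on $W$ is $Z\zeta$.
\item[\rm(ii)] $(b+1)\chi+b\sum_i[d_i]w_i=b^{-r}\zeta$.
\item[\rm(iii)] $P(z)=b^{2r+2}(b-1)^{-1}(z-\xi)(z-\xi')$, where
$$\xi=(1-b)hb^{-r-t-d-1},\qquad\xi'=(1-b)h'b^{t-r-1}.$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{shape} the trace is $\sum_n(hb^{-t-|n|}+h'b^{t+|n|})$. The symmetry $n_i\mapsto d_i-n_i$ gives $\sum_nb^{-|n|}=b^{-d}Z$.

(ii) The same trace equals that of $\Ft$, which is $\sum_n(b+1)b^{r+|n|}(\chi+\sum_i[n_i]w_i)$. Evaluate this using $(b+1)\sum_{l=0}^{e}b^l[l]=b[e][e+1]$.

(iii) At infinity, $z\psi(z)=b^{2r+2}(b-1)^{-1}z^2+b^{2r+1}(b+1)\chi z+O(1)$. By (ii) and Lemma \ref{lem:strings}(iii),
$$P(z)=b^{2r+2}(b-1)^{-1}z^2+b^{r+1}\zeta z+Cb^{-d},$$
which factors as stated.
\end{proof}

\begin{theorem}\label{thm:action}
With Notation \ref{not}, let $W$ be any irreducible $T$-module. On its orthonormal basis $u_n=v_n/\|v_n\|$ we have
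$$Au_n=a(n)u_n+\sum_{i=1}^m(-1)^{n_1+\dots+n_{i-1}}\Bigl(\sqrt{\gamma_i(n)}\,u_{n+\ve_i}+\sqrt{\gamma_i(n-\ve_i)}\,u_{n-\ve_i}\Bigr),$$
where terms with a subscript outside $\NN$ are omitted. Here
$$a(n)=\eta+b^{|n|}\Bigl(\zeta+b^r\sum_i\bigl((b+1)[n_i]-b[d_i]\bigr)w_i\Bigr)$$
and, with $w=b^{n_i}w_i$,
\begin{align*}
\gamma_i(n)={}&b^{2r+2|n|+2-n_i}[n_i+1][d_i-n_i](\xi-w)(w-\xi')\\
&\times\prod_{j\ne i}\frac{(w-b^{-1}w_j)(w-b^{d_j}w_j)}{(w-b^{n_j-1}w_j)(w-b^{n_j}w_j)} .
\end{align*}
\end{theorem}
\begin{proof}
Lemma \ref{lem:step} and Theorem \ref{thm:basis} give the action of $R$, and $L$ is its adjoint. Theorem \ref{thm:basis} and Lemma \ref{lem:trace}(ii) give $Fu_n=a(n)u_n$. If $w\ne0$, then $\gamma_i(n)$ is the residue of \eqref{psin} at $w$, which is the displayed expression by Lemma \ref{lem:trace}(iii). If $w=0$, then $\gamma_i(n)=(b^{-1}-1)C$ by Lemma \ref{lem:strings}(ii), \eqref{gam} and $\phi(0,u)=1$. The displayed expression then reduces to $-b^{2r+d+1}\xi\xi'$, which is the same number.
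\end{proof}

\begin{corollary}\label{cor:iso}
Two irreducible $T$-modules are isomorphic if and only if they have the same endpoint, dual endpoint and set of strings.
\end{corollary}
\begin{proof}
These data are defined by the action of elements of $T$. By Theorem \ref{thm:action} they determine the matrices of $A$ and the $\Es_i$.
\end{proof}

\section{The Hermitian forms graphs}\label{sec:her}

In this section $q$ is a prime power, $Q=q^2$, and a bar denotes the $q$th power map on $\FF_Q$. The vertices of $\G$ are the Hermitian $D\times D$ matrices over $\FF_Q$, and the distance is the rank of the difference. The classical parameters are $(D,b,b-1,-b^D-1)$ \cite[Section 9.5]{BCN}, so
$$h=b^{2D}/(1-b),\qquad h'=0,\qquad\eta=-1/(1-b).$$
By translation we take $x=0$. The group $\GL_D=\GL_D(\FF_Q)$ acts by $y\mapsto gy\bar g^t$ and commutes with $T$. Up to and including Lemma \ref{lem:flat} we allow every $D\ge0$.

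For partitions write $\mu\prec\lambda$ if $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i$. Write $\circ$ for parabolic induction. We use the following facts from Green's theory \cite[Chapter IV]{Mac}. The irreducible characters of $\GL_n$ correspond to the partition-valued functions $\Lambda$ on the orbits $o$ of $\theta\mapsto\theta^Q$ in $\overline{\FF}_Q^{\,\times}$ with $\sum_o|o||\Lambda(o)|=n$. The automorphism $g\mapsto\bar g$ acts on these labels through $\theta\mapsto\theta^q$. Separating the orbit $\{1\}$, we write each irreducible character uniquely as $\sigma\circ\chi_\lambda$. Here $\chi_\lambda$ is unipotent, with $\chi_{(n)}$ trivial, and the label of $\sigma$ is empty at $\{1\}$. The degree of $\chi_\lambda$ is
$$f_\lambda=Q^{\sum_i(i-1)\lambda_i}\prod_{i=1}^{|\lambda|}(Q^i-1)\Big/\prod_{c\in\lambda}(Q^{\mathrm{hook}(c)}-1).$$
Pieri's rule reads
\begin{equation}\label{pieri}
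(\sigma\circ\chi_\mu)\circ\chi_{(l)}=\sum_{\lambda\succ\mu,\ |\lambda|=|\mu|+l}\sigma\circ\chi_\lambda .
\end{equation}

Let $\pi_n$ be the permutation character of $\GL_n$ on the nonsingular Hermitian matrices, that is, on the cosets of the unitary group. Gow \cite{Gow} proved that $\pi_n$ is the sum, with multiplicity one, of the irreducible characters fixed by $g\mapsto\bar g$. Let $\Sigma_s$ be the set of fixed irreducible characters of $\GL_s$ whose label is empty at $\{1\}$. Then
\begin{equation}\label{gow}
\pi_n=\sum_{s=0}^n\ \sum_{\sigma\in\Sigma_s}\ \sum_{|\mu|=n-s}\sigma\circ\chi_\mu .
\end{equation}

For $\sigma\in\Sigma_s$ and $|\lambda|=D-s$, let $W_{\sigma,\lambda}$ be the multiplicity space $\mathrm{Hom}_{\GL_D}(\sigma\circ\chi_\lambda,V)$. It is a $T$-module.

\begin{lemma}\label{lem:mult}
The $T$-module $V$ is the direct sum of the $W_{\sigma,\lambda}$, each taken $(\sigma\circ\chi_\lambda)(1)$ times. The space $W=W_{\sigma,\lambda}$ has a basis $e_\mu$ $(\mu\prec\lambda)$ such that the following hold.
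\begin{itemize}
\item[\rm(i)] $e_\mu\in\Es_{s+|\mu|}W$, and $Fe_\mu=a(\sigma,\mu)e_\mu$ for a scalar independent of $\lambda$ and $D$.
\item[\rm(ii)] $Re_\mu$ is a combination of those $e_\nu$ for which $\nu$ is $\mu$ with one cell added.
\item[\rm(iii)] $\dim E_jW=\dim\Es_jW$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
The neighbours of $y$ are the matrices $y+u\bar u^t$ with $0\ne u\in\FF_Q^D$. If $u$ is outside the column space of $y$, then the column space grows by $\langle u\rangle$. Otherwise the new column space lies in the old one. So adjacent vertices have nested column spaces.

Sorting $\G_i(x)$ by column space shows that $\Es_iV$ affords $\pi_i\circ\chi_{(D-i)}$. Let $V_{\sigma,\mu}\subseteq\Es_iV$ be the summand induced from the constituent $\sigma\circ\chi_\mu$ of $\pi_i$. By \eqref{pieri} it is the multiplicity-free sum of the $\sigma\circ\chi_\lambda$ with $\lambda\succ\mu$. This gives the decomposition of $V$, and we let $e_\mu$ span $\mathrm{Hom}(\sigma\circ\chi_\lambda,V_{\sigma,\mu})$.

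(i) $F$ preserves column spaces. On $\Es_iV$ it is therefore induced from the adjacency operator on the nonsingular $i\times i$ Hermitian matrices. By \eqref{gow} and Schur's lemma, that operator is a scalar on each constituent.

(ii) Fix a subspace $U$ of dimension $i+1$. The part of $RV_{\sigma,\mu}$ supported on matrices with column space $U$ comes from the hyperplanes of $U$. It is thus a $\GL(U)$-homomorphic image of $(\sigma\circ\chi_\mu)\circ\chi_{(1)}$. Apply \eqref{pieri}.

(iii) Let $\omega$ be a nontrivial additive character of $\FF_q$. For Hermitian $y'$ of rank $j$, the function $y\mapsto\omega(\mathrm{tr}\,yy')$ is an eigenvector of $A$ with eigenvalue
$$(q+1)^{-1}\sum_{u\ne0}\omega(\bar u^ty'u)=(b^{2D-j}-1)/(q+1)=\theta_j.$$
These functions form a basis of $E_jV$, and $g$ permutes them as $(\bar g^t)^{-1}$ permutes $\G_j(x)$. The number of fixed points of $g$ on $\G_j(x)$ is unchanged by inversion and by $g\mapsto\bar g$. It is also unchanged by transposition, since $g^t$ is conjugate to $g$. So $E_jV\cong\Es_jV$ as $\GL_D$-modules.
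\end{proof}

For a partition $\mu$ define $\kappa(\mu)=1+(1-b^2)\sum_iq^{-i}[\mu_i]$.

\begin{lemma}\label{lem:box}
Let $\nu\prec\lambda$, and let $\mu$ run over the partitions with $\lambda_{i+1}\le\mu_i\le\nu_i$ for all $i$. Then
$$\sum_\mu b^{|\mu|}\kappa(\mu)\Big/\sum_\mu b^{|\mu|}=b^{\nu_1}+\sum_{i\ge2}q^{1-i}(b^{\nu_i}-b^{\lambda_i}).$$
\end{lemma}
\begin{proof}
We have $\kappa(\mu)=1-\sum_iq^{-i}(b+1)(b^{\mu_i}-1)$, and the $\mu_i$ vary independently. Summing geometric series, the mean of $(b+1)(b^{\mu_i}-1)$ with weights $b^{\mu_i}$ is $b(b^{\nu_i}-1)+(b^{\lambda_{i+1}}-1)$. Substitute this and use $b=-q$.
\end{proof}

\begin{lemma}\label{lem:flat}
For $\sigma\in\Sigma_s$ we have $a(\sigma,\mu)=\eta+b^{s+|\mu|}\kappa(\mu)/(1-b)$.
\end{lemma}
\begin{proof}
Given $\lambda$, take $D=s+|\lambda|$ and compute the trace of $A$ on $W_{\sigma,\lambda}$ by Lemma \ref{lem:mult}(i) and by Lemma \ref{lem:mult}(iii). This yields
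$$(1-b)\sum_{\mu\prec\lambda}(a(\sigma,\mu)-\eta)=\sum_{\mu\prec\lambda}b^{s+2|\lambda|-|\mu|}=b^{\lambda_1}\sum_{\mu\prec\lambda}b^{s+|\mu|},$$
where the last step uses the involution $\mu_i\mapsto\lambda_i+\lambda_{i+1}-\mu_i$. These equations determine $a(\sigma,\lambda)$ by induction on $|\lambda|$. The stated values satisfy them, by Lemma \ref{lem:box} with $\nu=\lambda$.
\end{proof}

\begin{proposition}\label{prop:irr}
Let $D\ge3$. Then $W_{\sigma,\lambda}$ is irreducible, with $r=t=D-\lambda_1$ and $d=\lambda_1$. Its strings are the pairs $(b^{\lambda_{i+1}}q^{-i},\,\lambda_i-\lambda_{i+1})$ for those $i$ with $\lambda_i>\lambda_{i+1}$.
\end{proposition}
\begin{proof}
Give the cell in row $i$ and column $j$ the weight $b^{j-1}q^{-i}$. By Lemma \ref{lem:flat}, the eigenvalue of $H$ on $e_\mu$ is $(1-b^2)^{-1}$ plus the total weight of $\mu$. By Lemma \ref{lem:mult}(ii), $R_w$ can therefore only add a cell of weight $w$.

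The smallest $\mu\prec\lambda$ is $\mu^0=(\lambda_2,\lambda_3,\dots)$. Thus $e_{\mu^0}$ spans the lowest nonzero subconstituent, whose index is $r=D-\lambda_1$. Let $W'$ be an irreducible submodule containing $e_{\mu^0}$, with dual endpoint $t$ and diameter $d$.

The cells of $\lambda/\mu^0$ in row $i$ have weights $b^jq^{-i}$ with $\lambda_{i+1}\le j<\lambda_i$. Over all rows these have distinct absolute values, and none has absolute value $q^{\lambda_l-l}$ for any $l$. Hence each string of $W'$ starts at the first cell of some row of $\lambda/\mu^0$ and stays in that row. By Theorem \ref{thm:basis} there is $\nu\prec\lambda$ such that $W'$ is spanned by the $e_\mu$ with $\lambda_{i+1}\le\mu_i\le\nu_i$ for all $i$.

Compute the trace of $A$ on $W'$ by Lemmas \ref{lem:box} and \ref{lem:flat}, and again by Lemma \ref{lem:trace}(i). The result is
\begin{equation}\label{digits}
b^{\nu_1}+\sum_{i\ge2,\ \nu_i<\lambda_i}q^{1-i}(b^{\nu_i}-b^{\lambda_i})=b^e,\qquad e=2D-r-t-d .
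\end{equation}
Since $t+d\le D$, we have $e\ge\lambda_1$. Since
$$\nu_1>\lambda_2-1\ge\nu_2-1>\lambda_3-2\ge\nu_3-2>\cdots,$$
the left side of \eqref{digits} is a finite signed sum of distinct powers of $q$, the largest being $q^{\nu_1}$. Its absolute value is less than $2q^{\nu_1}\le q^{\nu_1+1}$. Hence $e\le\nu_1\le\lambda_1$, and equality holds throughout. The sum over $i\ge2$ in \eqref{digits} is then zero. A nonempty signed sum of distinct powers of $q$ is nonzero, so $\nu=\lambda$ and $W'=W_{\sigma,\lambda}$. This gives the strings and $d=\lambda_1$, and $e=\lambda_1$ gives $t=r$.
\end{proof}

\section{The exceptional parameters}\label{sec:exc}

In this section we assume \eqref{exc} and $D\ge4$, and we bound $D$. Write $q=p^\ell$ and $Q=q^2$. Then
$$c_i=\frac{[i](1+b^{i-1})}2,\qquad a_i+c_i=\frac{Q^i-1}{2(q+1)} .$$
In particular $a_1+1=(q-1)/2$, $c_2=(q-1)^2/2>1$, $a_2\ne0$ and $b_1>b_2$. So $\G$ is $D$-bounded. The geometry in the next lemma is due to Weng \cite{W1,W2}; we include the argument.

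\begin{lemma}\label{lem:PG}
Fix $u\in X$. Call the strongly closed sets on $u$ of diameters $1$ and $2$ points and lines. They form a projective space $\mathrm{PG}(D-1,Q)$, in which each strongly closed set on $u$ of diameter $i$ is a subspace of projective dimension $i-1$. Moreover $\Delta(y,z)$ lies in every strongly closed set containing $y$ and $z$.
\end{lemma}
\begin{proof}
A strongly closed set of diameter $i$ is connected, and it is regular because $c_2>1$ (count the induced quadrangles on an edge from both ends). Its valency is $a_i+c_i$. If it contains $y,z$, then its intersection with $\Delta(y,z)$ is strongly closed with the same valency as $\Delta(y,z)$. This proves the last assertion.

It follows that two points lie on a unique line, and that a strongly closed set on $u$ of diameter $i$ is a subspace with $(a_i+c_i)/(a_1+1)=(Q^i-1)/(Q-1)$ points. Let $\Delta$ be a line, let $y\in\Delta\cap\G_2(u)$, and let $z\in\G_1(u)\setminus\Delta$. Then $\partial(y,z)=3$, and $\Delta(y,z)$ contains $u$ and hence $\Delta$. It has $Q^2+Q+1$ points, with $Q+1$ on each line, so it is a projective plane. The Veblen--Young theorem now applies.
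\end{proof}

The next lemma produces a point set with two intersection numbers with respect to lines, a kind of set studied by Tallini Scafati.

\begin{lemma}\label{lem:f}
There is a function $f$ from the points of $\mathrm{PG}(D-1,Q)$ to $\{1,-1\}$ whose sum on every line is $0$ or $-2q$.
\end{lemma}
\begin{proof}
Use the geometry at $x$ and fix $y\in\G_D(x)$. Let $f=1$ exactly on the points that meet $\G_{D-1}(y)$. For a line $\Delta$ put $O=\Delta\cap\G_{D-1}(y)$ and $n=|O\cap\G_1(x)|$. By Theorem \ref{known}(i), the sum of $f$ on $\Delta$ is $s_\Delta=2n-Q-1$. For $u\in O$ we have $\Delta\not\subseteq\Delta(u,y)$, since $x\notin\Delta(u,y)$. There are three cases.

Suppose $\partial(y,\Delta)=D-2$, attained at $u_0$. Then $\partial(x,u_0)=2$. If some $u\in O$ had distance $2$ from $u_0$, then $u_0\in\Delta(u,y)$ and $\Delta=\Delta(u,u_0)\subseteq\Delta(u,y)$, a contradiction. So $O=\Delta\cap\G_1(u_0)$. Hence $n=c_2$ and $s_\Delta=-2q$.

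Suppose $\partial(y,\Delta)=D-1$, and let $u\in O$. The neighbours of $u$ in $O$ are its neighbours in $\Delta\cap\Delta(u,y)$. In the geometry at $u$, the hyperplane $\Delta(u,y)$ meets the line $\Delta$ in one point. So there are $(q-1)/2$ such neighbours. The graph $\Delta$ is strongly regular with valency $a_2+c_2$ and parameters $a_1,c_2$. Let $A_\Delta$ be its adjacency matrix, let $M=(b^{-\partial(v,v')})_{v,v'\in\Delta}$, and let $J$ be the all-ones matrix. Checking the three distances gives
$$\bigl(A_\Delta+\tfrac12(Q-q+2)I\bigr)M=\frac{q+1}{2q}J .$$
Since $E_1$ is positive semidefinite, the restriction to $\Delta$ of its column $y$ lies in the column space of its principal submatrix on $\Delta$. That submatrix is a combination of $M$ and $J$. Hence $A_\Delta+\frac12(Q-q+2)I$ maps the characteristic vector of $O$ to a constant vector. Comparing the entries at $x$ and $u$ gives $n=(Q+1)/2$, so $s_\Delta=0$.

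Suppose $\partial(y,\Delta)=D$. Then $s_\Delta=-Q-1$, so $s_\Delta(s_\Delta+2q)>0$. We show that this does not occur. Each point is on $\rho=(Q^{D-1}-1)/(Q-1)$ lines, and there are $Q\rho+1$ points. The sum of all values of $f$ is $S=2c_D-Q\rho-1=b^{D-1}-q\rho$. Therefore
$$\sum_\Delta s_\Delta(s_\Delta+2q)=(\rho-1)(Q\rho+1)+S^2+2q\rho S=Q^{D-1}-1-(Q-1)\rho=0 .$$
Lines of the first two kinds contribute zero, so there are no others.
\end{proof}

We need the theorem of Chandler, Sin and Xiang on the point--line incidence matrix. A \emph{basis monomial} is a function $g=z_1^{e_1}\cdots z_D^{e_D}$ on $\FF_Q^D$ such that $0\le e_i\le Q-1$, the degree is divisible by $Q-1$, and not all $e_i$ equal $Q-1$. For $g\ne1$ and $j\in\mathbb Z/2\ell$, let $(Q-1)s_j(g)$ be the degree of $g^{p^j}$ after reduction by $z_i^Q=z_i$. Clearly $s_{j+1}(g)\le p\,s_j(g)$. Put $Y(g)=\{j:s_j(g)=1\}$ and $Y(1)=\emptyset$. By \cite[Lemma 2.1, Lemma 4.4, Theorem 3.3]{CSX}:
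\begin{itemize}
\item the Teichm\"uller lifts $\tilde g$ form a basis for the $\mathbb Z_p[\zeta_{Q-1}]$-valued functions on the points, where $\zeta_{Q-1}$ is a primitive $(Q-1)$th root of unity;
\item every line sum of $\tilde g$ is divisible by $p^{|Y(g)|}$;
\item the numbers $p^{|Y(g)|}$, one for each $g$, are the $p$-adic invariant factors of the incidence matrix.
\end{itemize}

\begin{theorem}\label{thm:bound}
A distance-regular graph with classical parameters satisfying \eqref{exc} has $D\le p+1$.
\end{theorem}
\begin{proof}
We may assume $D\ge4$. Form the matrix whose column $g$ lists the line sums of $\tilde g$ divided by $p^{|Y(g)|}$. The product of the invariant factors of the incidence matrix is the greatest common divisor of its maximal minors. So our matrix has a maximal minor that is a unit.

Write the function of Lemma \ref{lem:f} as $f=\sum f_g\tilde g$. Its line sums are divisible by $p^\ell$, so $p^\ell$ divides each $f_gp^{|Y(g)|}$. Hence the reduction $\bar f$ of $f$ modulo $p$ is a combination of monomials with $|Y(g)|\ge\ell$. In particular $\bar f(0)=0$, and
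$$\sum_{z\in\FF_Q^D}\bar f(z)^2=Q^D-1\ne0\quad\text{in }\FF_Q.$$
So two of these monomials $g,g'$ satisfy $\sum_zg(z)g'(z)\ne0$. This forces every $e_i+e_i'$ to be a positive multiple of $Q-1$. The same then holds for the reduced exponents of $g^{p^j}$ and $g'^{\,p^j}$, and thus
$$s_j(g)+s_j(g')\ge D\qquad\text{for all }j.$$
As $D>2$, the sets $Y(g)$ and $Y(g')$ are disjoint. Each has at least $\ell$ elements, so they partition $\mathbb Z/2\ell$. Choose $j\in Y(g)$ with $j+1\in Y(g')$. Then $D\le s_{j+1}(g)+1\le p+1$.
\end{proof}

\section{The isomorphism classes of irreducible $T$-modules}\label{sec:iso}

We can now state the classification. Keep $Q=q^2$, write $\binom ns_Q$ for the Gaussian binomial coefficient, and define $m_0,m_1,\dots$ recursively by
\begin{equation}\label{ms}
\sum_{s=0}^n\binom ns_Qm_s\sum_{|\mu|=n-s}f_\mu=q^{n(n-1)/2}\prod_{i=1}^n\bigl(q^i+(-1)^i\bigr)\qquad(n\ge0).
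\end{equation}
For example $m_0=1$, $m_1=q-2$ and $m_2=(q-1)^2(q^2+1)$.

\begin{theorem}\label{thm:her}
Let $\G$ be the Hermitian forms graph of diameter $D\ge3$ over $\FF_{q^2}$. Up to isomorphism there is exactly one irreducible $T$-module $W_\lambda$ for each partition $\lambda$ with $0\le|\lambda|\le D$, where $|\lambda|=D-1$ is omitted if $q=2$, and there are no others. Moreover:
\begin{itemize}
\item[\rm(i)] $W_\lambda$ has endpoint and dual endpoint $D-\lambda_1$, diameter $\lambda_1$, and dimension $\prod_i(\lambda_i-\lambda_{i+1}+1)$.
\item[\rm(ii)] $A$ acts on $W_\lambda$ as in Theorem \ref{thm:action}, with the strings of Proposition \ref{prop:irr}, $\xi=b^{\lambda_1-1}$ and $\xi'=0$.
\item[\rm(iii)] The multiplicity of $W_\lambda$ in $V$ is $\binom D{|\lambda|}_Q\,m_{D-|\lambda|}\,f_\lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:mult} and Proposition \ref{prop:irr}, the irreducible $T$-modules are the $W_{\sigma,\lambda}$, and they satisfy (i) and (ii). By Corollary \ref{cor:iso} the class $W_\lambda$ of $W_{\sigma,\lambda}$ does not depend on $\sigma$.

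The strings determine $\lambda$. Indeed, ordering them by decreasing $|w|=q^{\lambda_{i+1}-i}$ orders them by increasing row index $i$. Their lengths then give the distinct parts of $\lambda$, after which the numbers $|w|$ give the indices $i$. So the $W_\lambda$ are pairwise nonisomorphic.

The right side of \eqref{ms} counts the nonsingular Hermitian $n\times n$ matrices. Taking degrees in \eqref{gow} therefore shows that $m_s=\sum_{\sigma\in\Sigma_s}\sigma(1)$. Now (iii) follows from Lemma \ref{lem:mult}.

It remains to see when $m_s>0$. We have $m_0=1$, and $m_1=0$ if $q=2$. If $q^s>2$, take $\theta\in\overline{\FF}_Q^{\,\times}$ of order $q^s-1$. Its orbit under the $q$th power map has $s$ elements and avoids $1$. Assign the partition $(1)$ to each orbit of the $Q$th power map inside it. This labels a member of $\Sigma_s$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be a distance-regular graph of negative type with $D\ge4$ and $a_1\ne0$ that is not a near polygon. If its parameters satisfy \eqref{exc}, assume also that $D\ge p+2$. Then $\G$ is a Hermitian forms graph with $q\ge3$. For every base vertex, the isomorphism classes of irreducible $T$-modules correspond bijectively to the partitions of size at most $D$, and they satisfy Theorem \ref{thm:her}{\rm(i)--(iii)}. In particular, $\dim T$ is the coefficient of $z^D$ in
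$$\frac1{1-z}\prod_{i\ge1}\frac{1+z^i}{(1-z^i)^3}.$$
\end{theorem}
\begin{proof}
By \cite[Corollary 3.2]{Mi} we have $a_2>a_1c_2$, so $a_2\ne0$ and $b_1>b_2$. Theorem \ref{known}(ii),(iii) give $\beta=\alpha(1+b^D)/(1-b)$. Hence $a_1+1=\alpha(1+b)/(1-b)$ and $c_2=(1+b)(1+\alpha)=2+(q+1)a_1>1$.

Now apply Theorem \ref{known}(iv). The dual polar graph is a near polygon, and Theorem \ref{thm:bound} excludes \eqref{exc}. So $\G$ is a Hermitian forms graph, with $q=a_1+2\ge3$, and Theorem \ref{thm:her} applies.

Finally $\dim T=\sum_\lambda(\dim W_\lambda)^2$. The generating function follows from $|\lambda|=\sum_ii(\lambda_i-\lambda_{i+1})$ and $\sum_{j\ge0}(j+1)^2y^j=(1+y)/(1-y)^3$.
\end{proof}

Under these hypotheses, endpoint $1$ corresponds to $\lambda=(D-1)$ and $\lambda=(D-1,1)$. The dimensions are $D$ and $2D-2$, and the multiplicities are $ka_1/(a_1+1)$ and $b_1/(a_1+1)$, in agreement with \cite{Mi}. Endpoint $2$ corresponds to $(D-2)$, $(D-2,1)$, $(D-2,1,1)$ and $(D-2,2)$, with dimensions $D-1$, $2D-4$, $2D-4$ and $3D-9$.

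\end{document}
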